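\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\allowdisplaybreaks
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\h}{{\mathfrak h}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\e}{{\mathbf e}}
\newcommand{\bv}{{\mathbf v}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cX}{{\mathcal X}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
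\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title{An explicit construction and a Weyl law\\ for non-tempered cusp forms on $O(1,8n+1)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We lift real analytic Siegel cusp forms of level one and any degree $g$ to cusp forms on $O(1,8n+1)$ with explicit Fourier coefficients. The case $g=1$ is the lifting of Li, Narita and Pitale. For each $1\le g\le 4n-1$ the lifts are non-tempered at every prime, and the number of them with spectral parameter at most $T$ is asymptotic to $C_{n,g}T^{2g}$ with an explicit $C_{n,g}>0$.

Using Arthur's classification we also show that almost all level one Maass cusp forms of CAP type on $O(1,8n+1)$ are lifts of degree $4n-1$. Their total number is therefore asymptotic to $C_{n,4n-1}T^{8n-2}$.
\end{abstract}

\section{Introduction}
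Outside the general linear groups a cuspidal representation may have non-tempered local components, contrary to the naive form of the Ramanujan conjecture. One would like to write these exceptional cusp forms down and to know how many there are. Liftings from smaller groups are the usual source of examples.

Li, Narita and Pitale \cite{LNP} lifted Maass cusp forms for $SL_2(\Z)$ to cusp forms of level one on $O(1,8n+1)$ which are non-tempered at all primes. Narita, Pitale and Wagh \cite{NPW} treated $O(1,5)$ in square-free level. Marshall, Narita and Pitale \cite{MNP} computed the Petersson norms of the lifts in \cite{LNP} and deduced injectivity. All of these liftings start from $SL_2$. On $O(1,8n+1)$ they give about $T^2/48$ cusp forms of spectral parameter at most $T$, with Satake parameters of one shape. We construct $4n-1$ non-tempered families, of sizes of order $T^2,T^4,\dots,T^{8n-2}$, and show that the last exponent is the largest possible for forms of CAP type.

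Put $k=4n$ and $\e(x)=e^{2\pi ix}$. Let $(L,q)$ be a positive definite even unimodular lattice of rank $8n$, and let $L_0$ be its sum with a hyperbolic plane. The group $O(L_0)$ acts on the hyperbolic space of dimension $8n+1$. For $r>0$ let $\cS(r)$ be the space of its Maass cusp forms with Laplace eigenvalue $k^2+r^2$. Let $S_g(r)$ be the space of real analytic Siegel cusp forms of degree $g$, weight $k$ and level one with infinitesimal character
\[
\nu(r)=(k-1,k-2,\dots,k-g+1,\,ir).
\]
For $f\in S_g(r)$ and $0\ne\lambda\in L$, pairing a Fourier--Jacobi coefficient of $f$ with the Jacobi theta series of $(L,\lambda)$ gives a number $c_f(\lambda)$ (see Lemma \ref{whittaker}). Write $|\lambda|=\sqrt{q(\lambda)}$, and let $d_\lambda$ be the largest integer with $\lambda\in d_\lambda L$. We define
\begin{equation}\label{def-lift}
\begin{split}
A(\lambda)&=|\lambda|\sum_{d\mid d_\lambda}c_f(\lambda/d)\,d^{\,4n-g-1},\\
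F_f(x,y)&=\sum_{\lambda\in L\setminus\{0\}}A(\lambda)\,y^{4n}K_{ir}(4\pi|\lambda|y)\,\e((\lambda,x)),
\end{split}
\end{equation}
and put $\cL_g(r)=\{F_f\mid f\in S_g(r)\}$. For $g=1$ this is the lifting of \cite{LNP}.

\begin{thm}[Theorem \ref{construction}]\label{thm1}
For every $g\ge1$ the function $F_f$ is a cusp form in $\cS(r)$. The spaces $\cL_g(r)$ with $1\le g\le 8n+2$ span $\cS(r)$.
\end{thm}

Let $s_p(\cdot)$ denote the Satake parameter at $p$, viewed as the multiset of its eigenvalues in the standard representation. Let $L(s,\cdot)$ be the finite part of the standard $L$-function.

\begin{thm}[Section \ref{sec-hecke}]\label{thm2}
Let $1\le g\le 4n-1$ and let $f\in S_g(r)$ be a Hecke eigenform.

\noindent(1) With a constant $B_{n,g}>0$ we have
\[
\|F_f\|^2=B_{n,g}\,\Big|\Gamma\Big(\frac{k+1-g+ir}{2}\Big)\Big|^2L(k+1-g,f)\,\|f\|^2 .
\]
Thus $F_f\neq0$ if and only if $L(k+1-g,f)\ne0$. This always holds for $g<2n$.

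\noindent(2) If $F_f\ne0$, it generates an irreducible cuspidal representation which is tempered at infinity and non-tempered at every prime, and
\[
s_p(F_f)=s_p(f)\sqcup\{p^{k-g},p^{k-g-1},\dots,p^{g-k}\},\qquad
L(s,F_f)=L(s,f)\prod_{|j|\le k-g}\zeta(s+j).
\]
(3) A Hecke eigenform $F\in\cS(r)$ lies in $\cL_g(r)$ if and only if $k+1-g$ is the largest of the integers $2,\dots,k$ at which $L(s,F)$ has a pole.
\end{thm}

By (3) these $4n-1$ spaces of lifts are mutually orthogonal. Our main result gives their sizes.

\begin{thm}[Section \ref{sec-weyl}]\label{thm3}
For all $n\ge1$ and $1\le g\le 4n-1$ we have
\[
\sum_{0<r\le T}\dim\cL_g(r)\sim C_{n,g}\,T^{2g}\qquad(T\to\infty),
\]
where
\[
C_{n,g}=\frac1{2g}\prod_{j=1}^{g}\frac{\zeta(2j)}{(2\pi)^{2j}}\ \prod_{j=1}^{g-1}(4n-j)\prod_{1\le i<j\le g-1}(j-i)(8n-i-j).
\]
\end{thm}

We say that a Hecke eigenform is of \emph{CAP type} if there is no isobaric sum of unitary cuspidal representations of general linear groups with the same Satake parameters at almost all primes. Let $\cS^{\rm CAP}(r)\subset\cS(r)$ be the span of such forms. They are non-tempered at every prime, and the Ramanujan conjecture for $GL_N$ would imply that no other eigenform in $\cS(r)$ has a non-tempered component (see Section \ref{sec-cap}).

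\begin{thm}[Section \ref{sec-cap}]\label{thm4}
We have $\cL_g(r)\subset\cS^{\rm CAP}(r)$ for $g\le 4n-1$, and
\[
\sum_{0<r\le T}\dim\big(\cS^{\rm CAP}(r)/\cL_{4n-1}(r)\big)\ll T^{8n-3}(\log T)^{8n}.
\]
Hence $\sum_{0<r\le T}\dim\cS^{\rm CAP}(r)\sim C_{n,4n-1}T^{8n-2}$. For $n=1$ we have $\cS^{\rm CAP}(r)=\cL_1(r)\oplus\cL_2(r)\oplus\cL_3(r)$.
\end{thm}

Only Theorem \ref{thm4} uses Arthur's classification \cite{A2}. For the results assumed in \cite{A2} see \cite{AGIKMS} and the recent preprint \cite{HD}.

Theorems \ref{thm1} and \ref{thm2} make the general theory of theta lifts \cite{R1,R2,PSR,KR,GJS} explicit in level one. The unfolding is that of Borcherds \cite{B}, which Kiefer and Zuffetti \cite{KZ} adapted to the Kudla--Millson lift in degree two. The norm formula for $g=1$ is in \cite{MNP}. The analogous theory for definite lattices is described in \cite{CL}.

The main difficulty lies in Theorem \ref{thm3}. The points $\nu(r)$ form a line in a spectrum of dimension $g$. For $g\ge2$ the Weyl law for a fixed $K$-type \cite{Mu}, whose main term has order $T^{g(g+1)}$, does not detect this line. We isolate it by a spectral gap, which is available for $g\le 4n-1$. We remove the Eisenstein spectrum by the idea of Lindenstrauss and Venkatesh \cite{LV}, and we truncate at a height growing with $T$, as Finis and Lapid \cite{FL} do. Equidistribution at the prime $2$ and the functoriality theorem of \cite{CFK} then show that almost all lifts are non-zero. In Theorem \ref{thm4} we obtain Arthur parameters from a theta lift to a large symplectic group, following \cite{GI} and \cite{CZ}.

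Two questions remain. We do not count all non-tempered forms, since the Ramanujan conjecture for $GL_N$ is open. For $n\ge2$ we also expect some forms of CAP type that are not lifts of degree at most $4n-1$. They are covered by Theorem \ref{thm1}, but for their number we prove only the upper bound in Theorem \ref{thm4}.

Section \ref{sec-not} fixes the notation, and Section \ref{sec-lift} constructs the lifts. Section \ref{sec-hecke} treats their norms and Hecke theory. The Weyl law is proved in Section \ref{sec-weyl}, and the forms of CAP type are counted in Section \ref{sec-cap}.

\section{Basic notations}\label{sec-not}
\subsection{The orthogonal group}
Let $(\ ,\ )$ be the bilinear form with $q(\lambda)=\frac12(\lambda,\lambda)$. We write $L_0=\Z\oplus L\oplus\Z$ with $q_0(a,\lambda,b)=q(\lambda)-ab$, the negative of the form in \cite{LNP}, and $V=L_0\otimes\Q$. A point $z=(x,y)$ of the hyperbolic space $\mathbb H=(L\otimes\R)\times\R_{>0}$ corresponds to the majorant
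\[
q_z(a,\lambda,b)=q(\lambda-bx)+\tfrac12y^{-2}\big(a-(x,\lambda)+q(x)b\big)^2+\tfrac12y^2b^2 .
\]
Let $K_p$ and $K_\infty$ be the stabilizers of $L_0\otimes\Z_p$ and of $(0,1)\in\mathbb H$. By \cite[Section 2.1]{LNP},
\[
\cX:=O(L_0)\backslash\mathbb H=O(V)(\Q)\backslash O(V)(\A)/\textstyle\prod_vK_v,
\]
and every cusp is the cusp $y=\infty$ for a suitable choice of $L$. The forms in $\cS(r)$ have infinitesimal character $(ir,k-1,\dots,1,0)$. A Hecke eigenform $F\in\cS(r)$ generates an irreducible cuspidal representation $\pi_F$ which is tempered at infinity \cite[Section 5.1]{LNP}.

\subsection{Siegel modular forms}
Let $\h_g$ be the Siegel upper half space, with $Z=X+iY$ and $d^*Z=\det(Y)^{-g-1}dXdY$. Put $\Gamma^{(g)}=Sp_{2g}(\Z)$. The Petersson product in weight $k$ is the integral of $f\overline{f'}\det(Y)^kd^*Z$ over $\Gamma^{(g)}\backslash\h_g$. We identify functions of weight $k$ with functions on $Sp_{2g}(\R)$ of $U(g)$-type $\det^k$. Hecke operators are those of $Sp_{2g}(\Q_p)$. By unitarity, Satake parameters of cusp forms have absolute value at most $p^g$ on $Sp_{2g}$ and at most $p^k$ on $O(V)$.

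Define $t_1,\dots,t_g$ by requiring $t_1\cdots t_j$ to be the upper left $j\times j$ minor of $Y$. In weight $k$ the function
\[
p_\nu(Z)=\prod_jt_j^{(j-k+\nu_j)/2}
\]
has infinitesimal character $\nu\in\C^g$, taken up to permutations and signs. The Laplacian
\[
\Box=-4\tr\big(Y\,{}^t(Y\partial_{\bar Z})\partial_Z\big)+2ik\tr(Y\partial_{\bar Z})
\]
is symmetric and kills holomorphic functions. Its eigenvalue at $\nu$ is $\frac14\sum_j((k-j)^2-\nu_j^2)$. On $S_g(r)$ this equals $\frac14((k-g)^2+r^2)\neq0$.

A cusp form and its derivatives decrease rapidly on Siegel's fundamental domain, where $\det Y$ is maximal in each orbit. Hence $f(Z)\ll_A\det(Y)^{-A}$ on all of $\h_g$, for every $A\ge k/2$.

\subsection{Theta series}
For $\bv\in V^g$ let $q_0(\bv)$ and $q_z(\bv)$ be one half of the respective Gram matrices. Siegel's theta series
\[
\Theta_g(Z,z)=\det(Y)^{1/2}\sum_{\bv\in L_0^g}\e\big(\tr(q_0(\bv)X+iq_z(\bv)Y)\big)
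\]
has weight $k$ for $\Gamma^{(g)}$ and is invariant under $O(L_0)$. Adelically it belongs to the \emph{standard} Schwartz function, which is the Gaussian at infinity and the characteristic function of $(L_0\otimes\Z_p)^g$ at $p$. For $F\in\cS(r)$ put
\[
\theta_g(F)(Z)=\int_\cX F(z)\Theta_g(Z,z)\,dz,
\]
so that $\theta_0(F)=0$. We write $[d]=\{p^{(d-1)/2},p^{(d-3)/2},\dots,p^{(1-d)/2}\}$. We use two known facts.

\begin{itemize}
\item[(T1)] (Rallis \cite[Theorem I.1.1]{R2}.) The constant term of $\theta_g(F)$ on the Levi subgroup $GL_j\times Sp_{2g-2j}$ is $|\det|^{k+1}\otimes\theta_{g-j}(F)$. So $\theta_g(F)$ is cuspidal if and only if $\theta_{g'}(F)=0$ for all $g'<g$. Likewise, the first non-zero theta lift of a cuspidal representation is cuspidal.
\item[(T2)] (Rallis \cite{R1}, Przebinda \cite{Pr}.) The form $\theta_g(F)$ has infinitesimal character $\nu(r)$. In either direction, a non-zero theta lift of a Hecke eigenform is a Hecke eigenform. Corresponding eigenforms satisfy $s_p(F)=s_p(f)\sqcup[2k+1-2g]$ if $g\le k$, and $s_p(f)=s_p(F)\sqcup[2g-2k-1]$ if $g>k$.
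\end{itemize}

\section{An explicit lifting in arbitrary degree}\label{sec-lift}
Let $g\ge1$ and put $\kappa=(k+1-g)/2$. In this section we prove the following form of Theorem \ref{thm1}.

\begin{thm}\label{construction}
For $f\in S_g(r)$ we have $\langle f,\Theta_g(\cdot,z)\rangle=8\pi^\kappa F_f(z)$, and $F_f\in\cS(r)$. Moreover $\cS(r)=\sum_{g=1}^{2k+2}\cL_g(r)$.
\end{thm}

\subsection{The coefficients $c_f(\lambda)$}
Write $Z=\left(\begin{smallmatrix}\tau&w\\{}^tw&\omega\end{smallmatrix}\right)$ with $\tau\in\h_{g-1}$, and put $t=t_g=1/(Y^{-1})_{gg}$. The Jacobi group $\Gamma^J\subset\Gamma^{(g)}$ is the stabilizer of the row vector $(0,\dots,0,1)$. It preserves $t$. Let $B_t$ be the level set of $t$ in $\Gamma^J\backslash\h_g$. With Lebesgue measures $d\tau$ and $dw$ we have
\[
\det(Y)^kd^*Z=t^{2\kappa-2}dt\,d\sigma,\qquad d\sigma=\det(\im\tau)^{k-g-1}d\tau\,dw\,d\re\omega .
\]
For $\lambda\in L$ define
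\[
\vartheta_\lambda(Z)=\sum_{\boldsymbol\lambda\in L^g,\ \lambda_g=\lambda}\e(\tr q(\boldsymbol\lambda)Z),\qquad
I_\lambda(t)=\int_{B_t}f\,\overline{\vartheta_\lambda}\,d\sigma .
\]
The function $\vartheta_\lambda$ is $\e(q(\lambda)\omega)$ times a Jacobi theta series. It is holomorphic of weight $k$ for $\Gamma^J$. Completing the square gives
\begin{equation}\label{theta-bound}
\vartheta_\lambda(Z)\ll e^{-2\pi q(\lambda)t},
\end{equation}
uniformly in $\lambda$, for $\tau$ in Siegel's fundamental domain. Since $\det Y=t\det(\im\tau)$, the decay of $f$ makes $I_\lambda(t)$ converge.

\begin{lem}\label{whittaker}
We have $I_0=0$. If $N=q(\lambda)>0$, there is a number $c_f(\lambda)$ such that
\[
I_\lambda(t)=c_f(\lambda)\,t^{-\kappa}e^{-2\pi Nt}\,W_{\kappa,ir/2}(4\pi Nt).
\]
\end{lem}

\begin{proof}
The function $\vartheta_0$ depends only on $\tau$. The integral of $f$ over $(w,\re\omega)$ is a constant term, so $I_0=0$.

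We have $\partial_Yt=t^2Y^{-1}E_{gg}Y^{-1}$, where $E_{gg}$ is a matrix unit. Hence $Y(\partial_Yt)Y=t^2E_{gg}$ and $\tr(Y\partial_Yt)=t$. The Laplace--Beltrami operator sends $\psi(t)$ to $t^2\psi''+(1-g)t\psi'$. As $\partial_\omega\vartheta_\lambda=2\pi iN\vartheta_\lambda$, we obtain
\[
\Box(\vartheta_\lambda\psi(t))=\vartheta_\lambda\,D\psi,\qquad D\psi=-t^2\psi''-2\kappa t\psi'+4\pi Nt^2\psi'.
\]
The operator $D$ is symmetric for $e^{-4\pi Nt}t^{2\kappa-2}dt$. Pair this identity with $f$ over $\Gamma^J\backslash\h_g$, for $\psi\in C_c^\infty(\R_{>0})$. It follows that $e^{4\pi Nt}I_\lambda(t)$ is an eigenfunction of $D$ with eigenvalue $\frac14((2\kappa-1)^2+r^2)$. Equivalently, $t^\kappa e^{2\pi Nt}I_\lambda(t)$ satisfies Whittaker's equation with parameters $(\kappa,ir/2)$ in the variable $4\pi Nt$. The exponentially growing solution is excluded by \eqref{theta-bound}.
\end{proof}

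For $g=1$, take a Maass form $f_0$ of weight zero with coefficients $c(m)$, and raise $f_0(-\bar\omega)$ to weight $k$. Suitably normalized, the resulting $f$ has $c_f(\lambda)=c(-q(\lambda))$. Then \eqref{def-lift} is formula (1.1) of \cite{LNP}.

\subsection{Proof of Theorem \ref{construction}}
Write $\bv=(\mathbf a,\boldsymbol\lambda,\mathbf b)$ and apply Poisson summation in $\mathbf a\in\Z^g$, with dual variable $\mathbf d$. This gives $\Theta_g=\sum_\xi\Theta_\xi$, where $\xi=(\mathbf b,\mathbf d)\in\Z^{2g}$. In this mixed model of the Weil representation the symplectic group acts linearly on $\xi$, so $\Theta_\xi|_k\gamma=\Theta_{\xi\gamma}$ for $\gamma\in\Gamma^{(g)}$ (see \cite{R2}, and \cite[Theorem 5.2]{B} for $g=1$). The terms with $\mathbf b=0$ give
\[
\Theta_{(0,\dots,0,m)}=y^ge^{-\pi m^2y^2/t}\sum_{\lambda\in L}\vartheta_\lambda(Z)\,\e(-m(\lambda,x)).
\]
The term $\Theta_0$ is holomorphic. It is orthogonal to $f$, whose $\Box$-eigenvalue is non-zero.

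The other orbits of $\Gamma^{(g)}$ on $\Z^{2g}$ are represented by $(0,\dots,0,m)$ with $m\ge1$, and have stabilizer $\Gamma^J\not\ni-1$. Unfolding gives
\[
\langle f,\Theta_g(\cdot,z)\rangle=2y^g\sum_{m\ge1}\sum_{\lambda\ne0}\e(m(\lambda,x))\int_0^\infty I_\lambda(t)\,e^{-\pi m^2y^2/t}\,t^{2\kappa-2}dt .
\]
Everything converges absolutely, by \eqref{theta-bound} and the decay of $f$. For $a,b>0$ we have
\[
\int_0^\infty t^{\kappa-2}e^{-at/2-b/t}W_{\kappa,ir/2}(at)\,dt=2a^{1/2}b^{\kappa-1/2}K_{ir}(2\sqrt{ab}).
\]
Indeed, both sides have the Mellin transform $a^{1-s-\kappa}\prod_\pm\Gamma(s+\kappa-\frac12\pm\frac{ir}2)$ in $b$. Taking $a=4\pi q(\lambda)$ and $b=\pi m^2y^2$, we get
\[
\langle f,\Theta_g(\cdot,z)\rangle=8\pi^\kappa y^k\sum_{m\ge1}\sum_{\lambda\ne0}c_f(\lambda)|\lambda|m^{k-g}K_{ir}(4\pi m|\lambda|y)\,\e(m(\lambda,x))=8\pi^\kappa F_f(z).
\]
So $F_f$ is an automorphic form for $O(L_0)$. Its expansion shows that its Laplace eigenvalue is $k^2+r^2$. The computation applies to every choice of $L$, so the constant term vanishes at every cusp. Thus $F_f\in\cS(r)$, and
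\begin{equation}\label{adjoint}
8\pi^\kappa\langle F_f,F\rangle=\langle f,\theta_g(F)\rangle\qquad(F\in\cS(r)).
\end{equation}

\begin{lem}\label{injective}
The map $\theta_{2k+2}$ is injective on $\cS(r)$.
\end{lem}

\begin{proof}
Let $\bv_0$ be a basis of $L_0$. The tuples in $L_0^{2k+2}$ with the same Gram matrix form one free orbit of $O(L_0)$. So the Fourier coefficient of $\theta_{2k+2}(F)$ at $q_0(\bv_0)$ is
\[
2\det(Y)^{1/2}\int_{\mathbb H}F(z)\exp(-2\pi\tr q_z(\bv_0)Y)\,dz .
\]
The map $z\mapsto q_z(\bv_0)$ is injective. For $F\ne0$ the integral is thus the Laplace transform of a non-zero measure, and does not vanish identically.
\end{proof}

Let $0\ne F\in\cS(r)$, and let $g\le 2k+2$ be minimal with $f=\theta_g(F)\neq0$. Then $f\in S_g(r)$ by (T1) and (T2), and $\langle F_f,F\rangle\ne0$ by \eqref{adjoint}. So no non-zero $F$ is orthogonal to all the lifts. This proves Theorem \ref{construction}.\qed

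\section{Petersson norms and Hecke theory for the lifting}\label{sec-hecke}
In this section and the next we assume $1\le g\le k-1$.

\subsection{The inner product formula}
We write $\doteq$ for equality up to a positive constant depending only on $n$ and $g$.

\begin{prop}\label{inner}
For a Hecke eigenform $f\in S_g(r)$ the value $L(2\kappa,f)$ is finite, and
\[
\theta_g(F_f)\doteq\Gamma(\kappa+\tfrac{ir}2)\Gamma(\kappa-\tfrac{ir}2)\,L(2\kappa,f)\,f .
\]
\end{prop}

\begin{proof}
Let $E(\cdot,s)=\sum_\gamma\det(\im\cdot)^s|_k\gamma$ be the Siegel Eisenstein series of degree $2g$. The space $V$ has Witt index one, so Weil's convergence condition reads $2k+1>2g+1$, and it holds. By the Siegel--Weil formula \cite{KR}, $E$ is holomorphic at $s=\frac12$ and $E(\cdot,\frac12)\doteq\int_\cX\Theta_{2g}(\cdot,z)dz$. We also have $\Theta_{2g}(\diag(Z,-\bar W),z)=\Theta_g(Z,z)\overline{\Theta_g(W,z)}$. Therefore $\theta_g(F_f)(Z)\doteq J(\frac12)$, where
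\[
J(s)=\int_{\Gamma^{(g)}\backslash\h_g}E(\diag(Z,-\bar W),s)f(W)\det(\im W)^kd^*W .
\]
For large $s$ the doubling identity (\cite{PSR}; see \cite{Bo} for its classical form) says that
\[
J(s)\doteq\frac{L(k+2s-g,f)}{\zeta(k+2s)\prod_{j=1}^g\zeta(2k+4s-2j)}
\int_{\h_g}\frac{\det(\im Z)^s\det(\im W)^{k+s}f(W)}{\det(Z-\bar W)^k|\det(Z-\bar W)|^{2s}}\,d^*W .
\]
The last integral is an invariant operator in weight $k$. By Selberg's principle it acts by a scalar which depends only on the infinitesimal character $\nu$. We compute the scalar on $p_\nu$ at $Z=i1_g$.

Put $\Gamma_g(s)=\prod_{j=0}^{g-1}\Gamma(s-\frac j2)$ and $\beta=k+2s-\frac{g+1}2$. Gindikin's gamma integral \cite[Chapter VII]{FK} yields the two beta integrals
\begin{align*}
\int\det(Y+iX)^{-k-s}\det(Y-iX)^{-s}dX&\doteq\frac{\Gamma_g(\beta)}{\Gamma_g(k+s)\Gamma_g(s)}\det(2Y)^{-\beta},\\
\int_{Y>0}\frac{\prod_jt_j^{u_j}}{\det(1+Y)^{\beta}}\frac{dY}{\det(Y)^{(g+1)/2}}&\doteq\frac1{\Gamma_g(\beta)}\prod_{j=1}^g\Gamma(u_j-\tfrac{j-1}2)\Gamma(\beta-u_j-\tfrac{g-j}2).
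\end{align*}
Apply the first with $1+Y$ in place of $Y$, and the second with $u_j=s+\frac12(k-g-1+j+\nu_j)$. Up to a positive constant the scalar is
\[
\frac{4^{-gs}}{\Gamma_g(k+s)\Gamma_g(s)}\prod_{j=1}^g\Gamma\Big(s+\frac{k-g+\nu_j}2\Big)\Gamma\Big(s+\frac{k-g-\nu_j}2\Big).
\]
For $\nu=\nu(r)$ the factors containing $-\nu_j$ with $j<g$ have product $\Gamma_g(s)/\Gamma(s)$. After this cancellation we may put $s=\frac12$. The factors with $j=g$ become $\Gamma(\kappa\pm\frac{ir}2)$, and the others are positive constants.
\end{proof}

\subsection{Poles of the standard $L$-function}
\begin{lem}\label{pole}
Let $F\in\cS(r)$ be a Hecke eigenform and $1\le j\le k-1$. If $L(s,F)$ has a pole at $s=k+1-j$, then $\theta_g(F)\ne0$ for some $g\le j$.
\end{lem}

\begin{proof}
By \cite[Theorem 1.1]{GJS}, a pole at $\frac12\dim V-j>0$ implies that $\pi_F\otimes\epsilon$ has a non-zero theta lift to $Sp_{2j}$, for some automorphic character $\epsilon$ with all $\epsilon_v\in\{1,\det\}$. Let $g\le j$ be the first degree in which the lift is non-zero. Then $F\epsilon$ has a non-zero lift for some Schwartz function $\varphi=\otimes\varphi_v$, with $\varphi_\infty$ in the polynomial Fock space. By averaging we may assume that $K_v$ acts on $\varphi_v$ through $\epsilon_v$. We must show that $\epsilon=1$ and that $\varphi$ can be taken standard.

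Every $\bv\in V_v^g$ is fixed by a reflection in $K_v$. For $v=\infty$ this holds because $\bv^\perp$ meets the positive $(2k+1)$-dimensional subspace preserved by $K_\infty$. For $v=p$, the primitive lattice $\bv^\perp\cap(L_0\otimes\Z_p)$ has rank greater than $k+1$, so $q_0$ takes a unit value on it. Since $\varphi_v\neq0$, we conclude that $\epsilon_v=1$.

The $K_\infty$-invariants of the Fock space are generated by the Gaussian under $\mathfrak{sp}_{2g}$ \cite{Ho}. So we may take $\varphi_\infty$ standard. The lift is cuspidal, so it has a non-zero Fourier coefficient at a matrix $S$ with $\det S\ne0$ \cite{Li}. After translating the $\varphi_p$, we may assume that this coefficient is non-zero on $Sp_{2g}(\R)$. There it depends only on the restrictions of the $\varphi_p$ to the quadrics $q_0(\bv)=S$.

View a point $\bv$ of such a quadric as an injection $\Q_p^g\to V_p$, and put $M(\bv)=\bv^{-1}(L_0\otimes\Z_p)$. By Witt's theorem for unimodular quadratic lattices over local rings \cite[\S4]{Kne}, the lattice $M(\bv)$ determines the $K_p$-orbit of $\bv$. So the restriction of $\varphi_p$ is a finite combination of characteristic functions of sets $\{M(\bv)=M\}$. By M\"obius inversion over $M\subset M'\subset p^{-1}M$, we may use the sets $\{M(\bv)\supset M'\}$ instead. Their characteristic functions are $GL_g(\Q_p)$-translates of the standard function, up to scalars. Hence some right translate of $\theta_g(F)$ is non-zero.
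\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
The formula in (1) follows from Proposition \ref{inner} and \eqref{adjoint}. The Euler product $L(s,f)$ converges absolutely for $s>g+1$, which covers $s=k+1-g$ when $g<2n$. Part (2) follows from (T2), since $p^{k-g}>1$.

We prove (3). If a Hecke eigenform $F$ lies in $\cL_g(r)$, then by (T2) it is the lift of a Hecke eigenform $f$. By (1) and (2), $L(s,F)$ has a pole at $k+1-g$. By Proposition \ref{inner} the form $\theta_g(F)$ is cuspidal. Hence (T1) and Lemma \ref{pole} exclude a pole at a larger integer $\le k$.

Conversely, let $k+1-g$ be the largest such pole, and let $\cE\subset\cS(r)$ be the Hecke eigenspace of $F$. For $0\ne F'\in\cE$ let $f'=\theta_{g'}(F')$ be the first non-zero lift. Lemma \ref{pole} gives $g'\le g$. By \eqref{adjoint}, $F_{f'}$ is an element of $\cE$ not orthogonal to $F'$. The previous paragraph then gives $g'=g$. So $\cE\cap\cL_g(r)$ has zero orthogonal complement in $\cE$.
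\end{proof}

\begin{rem}
The construction of $F_f$ and Proposition \ref{inner} also hold for imaginary $r$ with $|r|<k-g$, with the same proofs. For $n\ge4$, raise Ramanujan's $\Delta$ to weight $k$ and take $g=1$. The lift is non-zero and has Laplace eigenvalue $k^2-11^2$. It is non-tempered at every place, including infinity.
\end{rem}

\subsection{A criterion for non-vanishing}
\begin{lem}\label{nonvanishing}
If $f\in S_g(r)$ is a Hecke eigenform with $|\alpha|<\sqrt2$ for all $\alpha\in s_2(f)$, then $F_f\ne0$.
\end{lem}

\begin{proof}
By \cite{CFK}, every cuspidal representation of $Sp_{2g}$ has a weak transfer to $GL_{2g+1}$, and the transfer preserves the standard $\gamma$-factor at every place. Let the transfer of $f$ have cuspidal support $\{\tau_i|\det|^{x_i}\}$, with $x_i\in\R$ and $\tau_i$ unitary cuspidal on $GL_{n_i}$. Then
\[
\prod_{\alpha\in s_2(f)}\frac{1-\alpha2^{-s}}{1-\alpha^{-1}2^{s-1}}=\prod_i\gamma(s+x_i,\tau_{i,2}).
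\]
The multiset $s_2(f)$ is stable under inversion, so there is no cancellation on the left. That side therefore has $2g+1$ zeros in the variable $2^{-s}\in\C^\times$, all with $|\re s|<\frac12$.

The zeros on the right come from the polynomials $L(s+x_i,\tau_{i,2})^{-1}$, of degree at most $n_i$. So each has degree $n_i$, each $\tau_{i,2}$ is unramified, and all their zeros have $|\re s|<\frac12$. The central character of $\tau_i$ is unitary, so $|x_i|<\frac12$.

The Euler products $L(s+x_i,\tau_i)$ thus converge absolutely at $s=k+1-g\ge2$ \cite{JS}. Their product agrees with that of $L(s,f)$ at almost all primes, and the remaining Euler factors of $L(s,f)$ have no zeros. Hence $L(k+1-g,f)\ne0$.
\end{proof}

\section{Weyl's law for the lifts}\label{sec-weyl}
\subsection{Harmonic analysis}
For use in Section \ref{sec-cap} we first let $H$ be any split group $Sp_{2m}$ ($m\ge1$) or $SO_{2m}$ ($m\geq2$). Fix a type $\delta$ of a maximal compact subgroup $K$ of $H(\R)$. Let $\cU$ be the set of infinitesimal characters of the irreducible unitary representations containing $\delta$. Their real parts are bounded.

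\begin{itemize}
\item[(H1)] (Paley--Wiener theorem \cite{A1}.) Let $h$ be a Weyl-invariant Paley--Wiener function on $\C^m$. There is $\Psi_h\in C_c^\infty(H(\R))$ which acts, in each irreducible unitary representation with infinitesimal character $\nu$, as $h(\nu)$ times the projection onto the $\delta$-isotypic part. Its support is bounded in terms of the exponential type of $h$.
\item[(H2)] (Plancherel formula \cite{HC,HW}.) Let $\mu$ be the image in $\cU$ of the Plancherel measure on the representations containing $\delta$. The unit ball about $\lambda$ has measure $O(\prod_{\alpha>0}(1+|\langle\lambda,\alpha\rangle|))$.
\end{itemize}

Now let $H=Sp_{2g}$ and $\delta=\det^k$, with the Haar measure given by $d^*Z$ and $\vol K=1$. Then $\Psi_h=\int h(\nu)\overline{\Phi_\nu}\,d\mu(\nu)$, where $\Phi_\nu$ is the matrix coefficient of a unit vector of type $\delta$. The line $\ell=\{\nu(r)\mid r>0\}$ consists of representations induced from $|\cdot|^{ir}$ and the holomorphic discrete series of weight $k$ of $Sp_{2g-2}(\R)$. On it the explicit Plancherel formula \cite{HC,HW,Sh} gives, as $r\to\infty$,
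\begin{equation}\label{density}
\frac{d\mu}{dr}\sim\frac{D_{g-1}\,r^{2g-1}}{2(4\pi)^g(g-1)!},\qquad
D_{g-1}=\prod_{j=1}^{g-1}\frac{k-j}{(4\pi)^j(j-1)!}\prod_{i<j<g}(j-i)(2k-i-j).
\end{equation}
Here $D_{g-1}$ is the formal degree of the discrete series. To check the normalization, note that the density is $D_{g-1}\gamma/(4\pi|c(r)|^2)$. In this expression $\gamma=\int_{\R^{2g-1}}(1+\|x\|^2)^{-g}dx=\pi^g/(g-1)!$, and the intertwining integral satisfies $|c(r)|^2\sim(2\pi/r)^{2g-1}$ by stationary phase.

Siegel's formula for the volume of $\Gamma^{(g)}\backslash\h_g$ is $V_g=2\prod_{j=1}^g\pi^{-j}(j-1)!\,\zeta(2j)$. With \eqref{density} it gives
\begin{equation}\label{main-term}
V_g\,\frac{d\mu}{dr}\sim 2g\,C_{n,g}\,r^{2g-1}\qquad\text{on }\ell .
\end{equation}

The next lemma isolates $\ell$. For $\nu'\in\C^{g-1}$ put $\Lambda(\nu')=\frac14\sum_{j<g}((k-j)^2-\nu_j^2)$.

\begin{lem}\label{gap}
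Let $\nu=(\nu',\nu_g)\in\cU$, where $|\im\nu_g|$ is positive and exceeds $|\im\nu_j|$ for all $j<g$. Then $\nu_g\in i\R$. Moreover, either $\nu\in\ell$ and $\Lambda(\nu')=0$, or $\Lambda(\nu')\ge k-g\ge1$.
\end{lem}

\begin{proof}
An irreducible unitary representation is unitarily induced from the centralizer of the imaginary part of its infinitesimal character \cite[Theorem 16.10]{Kn}. Here the centralizer lies in $Sp_{2g-2}\times GL_1$. So the representation is induced from a unitary representation $\sigma\otimes\chi$ of this group, and $\nu_g\in i\R$. By Frobenius reciprocity $\sigma$ contains a vector $v$ of type $\det^k$.

For a type of $\sigma$ with highest weight $(l_1,\dots,l_{g-1})$, Parthasarathy's Dirac inequality reads $\sum_{j<g}\nu_j^2\le\sum_{j<g}(l_j-j)^2$. If the lowering operators $\mathfrak p^-$ kill $v$, then $\sigma$ has lowest weight $k$ and $\nu\in\ell$. Otherwise $\mathfrak p^-v$ is a type with highest weight $(k,\dots,k,k-2)$. The inequality then gives $4\Lambda(\nu')\ge(k-g+1)^2-(k-g-1)^2=4(k-g)$.
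\end{proof}

Let $\dist$ be the invariant distance on $H(\R)/K$, and put $|x|=\dist(xK,K)$. The following is a weak analogue of the bound of Blomer and Pohl \cite{BP} for spherical functions.

\begin{lem}\label{decay}
For $\nu=(\nu',ir)\in\cU$ with $r>0$, and $x$ in a fixed compact set, we have $\Phi_\nu(x)\ll(1+\|\nu'\|)(r|x|)^{-1/3}$.
\end{lem}

\begin{proof}
We may take $x=\diag(e^{\xi_1},\dots,e^{\xi_g},e^{-\xi_1},\dots,e^{-\xi_g})$ with $\xi_1=\max|\xi_j|\asymp|x|$. Put $e_0=(0,\dots,0,1)$, so that $t_g(x\cdot i1_g)=\|e_0x\|^{-2}$ on the group. Averaging $p_\nu$ over $K$ gives
\[
\Phi_\nu(x)=\int_K\|e_0ux\|^{-ir}a(u)\,du,
\]
where $a\ll1$ and the first derivatives of $a$ are $O(1+\|\nu'\|)$.

View $e_0u$ as a unit vector $\zeta\in\C^g$, and integrate first over the circle subgroup which rotates $\zeta_1$. Along it we have $\|e_0ux\|^2=A+B\cos(2\theta+\theta_0)\asymp1$, with $B=|\zeta_1|^2\sinh2\xi_1$. The phase has first derivative of size $rB|\sin(2\theta+\theta_0)|$ and second derivative $O(rB)$. Integrate by parts where $|\sin(2\theta+\theta_0)|\ge\varepsilon$. The circle integral is then $O(\varepsilon+(1+\|\nu'\|)/(rB\varepsilon^2))$. Take $\varepsilon=(rB)^{-1/3}$ and use $\int_K|\zeta_1|^{-2/3}du<\infty$.
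\end{proof}

\subsection{Reduction theory}
We return to general $H$ and $\delta$. Fix a Siegel set which maps onto $H(\Z)\backslash H(\R)$. Let $\Omega_T$ be the image of the points in it whose Iwasawa torus component $a$ satisfies $\|\log a\|\le\log^2T$. Let $\cN(x,\rho)$ be the number of $\gamma\in H(\Z)$ with $\dist(\gamma x,x)\le\rho$.

\begin{lem}\label{reduction}
(1) We have $\int_{\Omega_T}\cN(x,\rho)\,dx\ll_\rho(\log T)^{2m}$.

\noindent(2) For $0<\varepsilon\le\frac14$ we have $\cN(x,\varepsilon)\le O(1)+4\varepsilon\,\cN(x,1)$.

\noindent(3) Let $f$ be a cusp form of type $\delta$ and norm one, with infinitesimal character of size $O(T)$. Then $\int_{\Omega_T}|f|^2=1+o(1)$ as $T\to\infty$, uniformly in $f$.
\end{lem}

\begin{proof}
(1) A point of the Siegel set is at bounded distance from its torus component. So $\Omega_T$ is covered by $O((\log T)^{2m})$ balls $B(x_0,\rho_0)$ of fixed radius. On such a ball, $\cN(x,\rho)\le\#\{\gamma\mid\gamma x\in B(x_0,\rho_0+\rho)\}$. By unfolding, the integral of the right side over the whole quotient is $O_\rho(1)$.

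(2) Let $\Sigma$ be the set counted by $\cN(x,\varepsilon)$. It is symmetric and contains $1$. If it generates a finite group, its size is bounded by Minkowski's theorem. Otherwise, for every $j\ge0$ there is an element $\gamma_j$ of word length exactly $3j$ with respect to $\Sigma$. The sets $\gamma_j\Sigma$ are disjoint. Their elements are counted by $\cN(x,1)$ when $(3j+1)\varepsilon\le1$, and there are at least $1/(4\varepsilon)$ such $j$.

(3) Outside $\Omega_T$, some simple root satisfies $a^\alpha\ge R:=\exp(c\log^2T)$, with a fixed $c>0$. Let $U$ be the unipotent radical of the corresponding maximal parabolic subgroup. The function $u\mapsto f(ux)$ has mean zero on the compact manifold $U(\Z)\backslash U(\R)$. On the Lie algebra of $U$, the operator ${\rm Ad}(x^{-1})$ has norm $O(1/R)$. Apply Poincar\'e's inequality on these manifolds and integrate over the Siegel set, which covers the quotient with bounded multiplicity. The mass of $f$ outside $\Omega_T$ is then $O(R^{-2}\sum_i\|X_if\|^2)$, for a basis $X_i$ of the Lie algebra. The Casimir eigenvalue shows that this is $O(R^{-2}T^2)=o(1)$.
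\end{proof}

\subsection{Counting Siegel cusp forms on the line}
Fix a prime $p$. Let $\cU_p$ be the compact set of unitary Satake parameters of $Sp_{2g}(\Q_p)$, and $\mu_p$ its Plancherel probability measure. By Macdonald's formula, $\mu_p$ is supported on the compact torus of tempered parameters and is absolutely continuous there.

\begin{thm}\label{siegel-weyl}
We have $\sum_{0<r\le T}\dim S_g(r)\sim C_{n,g}T^{2g}$. As $f$ runs through Hecke eigenbases of these spaces, $s_p(f)$ becomes equidistributed with respect to $\mu_p$.
\end{thm}

\begin{proof}
\emph{Step 1: a spectral measure.} The functions $\Psi_h$ and the spherical Hecke algebra at $p$ act by commuting normal operators on the $L^2$-space of weight $k$ on $\Gamma^{(g)}\backslash\h_g$. Let $P$ be their joint spectral measure on $\cU\times\cU_p$. Define a positive measure by $\m_T(B)=\|P(B)1_{\Omega_T}\|^2_{\rm HS}$. For a Hecke operator $\phi$ with Satake transform $\hat\phi$ we claim that
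\begin{equation}\label{trace}
\int h\hat\phi\,d\m_T=\int_{\Omega_T}\sum_{\gamma\in Sp_{2g}(\Z[1/p])/\pm1}\phi(\gamma)\Psi_h(x^{-1}\gamma x)\,dx .
\end{equation}
For $\hat\phi=1$ and $h=|h_1|^2$ on $\cU$, this is the formula for a Hilbert--Schmidt norm. Take $h_1=h_0(\cdot/R)$ with $|h_0|\ge1$ on the unit ball. Then (H2) and Lemma \ref{reduction} (1) give
\begin{equation}\label{crude}
\m_T(\|\nu\|\le R)\ll R^{g(g+1)}(\log T)^{2g}\qquad(R\ge1).
\end{equation}
Hence, for general $h$ and $\phi$, the operator compressed to $\Omega_T$ is of trace class. Its kernel is continuous, and \eqref{trace} follows. The bound \eqref{crude} also holds for $\mu$.

\emph{Step 2: test functions.} Fix integers $l\ge0$ and $M\ge1$. Fix even Paley--Wiener functions $b$ and $w$ on $\C$, non-negative on $\R$, with $w(0)=1$ and $w<1$ on $\R\setminus\{0\}$. Then $u(\nu')=w(\sqrt{\Lambda(\nu')})$ is an invariant Paley--Wiener function on $\C^{g-1}$. Let $\nu^{(j)}$ be $\nu$ with its $j$-th entry removed, and put
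\begin{equation}\label{test}
h_T(\nu)=\sum_{j=1}^gb\Big(\frac{\nu_j}{iT}\Big)\cosh(l\nu_j\log p)\,u(\nu^{(j)})^M .
\end{equation}
The exponential type of $h_T$ is bounded for $T\ge1$.

Put $\eta=1/(2g(g+1))$. Let $\cR_T\subset\cU$ be the set where exactly one entry satisfies $|\im\nu_j|>T^\eta$. By Lemma \ref{gap} its points have the form $(\nu',ir)$ with $r>T^\eta$. Define $h_T^*$ to be
\[
b(r/T)\cos(lr\log p)\,u(\nu')^M
\]
on $\cR_T$, and zero elsewhere.

If $\|\nu^{(j)}\|>T^\eta$, the rapid decay of $b$ and $u$ makes the $j$-th term of \eqref{test} equal to $O_A((1+\|\nu\|)^{-A})$ on $\cU$, uniformly in $T$. So $h_T-h_T^*$ satisfies this bound outside a ball of radius $O(T^\eta)$, and it is bounded on that ball. By \eqref{crude},
\begin{equation}\label{replace}
\int|h_T-h_T^*|\,d\m_T\ll T,\qquad\int|h_T-h_T^*|\,d\mu\ll T .
\end{equation}
Exactly $2g-1$ positive roots involve $\nu_g$. The inversion formula, (H2), \eqref{replace} and Lemma \ref{decay} therefore give
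\begin{equation}\label{kernel}
\Psi_{h_T}(x)\ll T^{2g}\quad\text{for all }x,\qquad\Psi_{h_T}(x)\ll T^{2g-1/4}\quad\text{for }|x|\ge T^{-1/4}.
\end{equation}

\emph{Step 3: the geometric side.} Let $\cN_\phi(x,\rho)$ count the $\gamma\ne\pm1$ in the support of $\phi$ with $\dist(\gamma x,x)\le\rho$. That support is a finite union of cosets $\Gamma^{(g)}\gamma_0$. Taking quotients of two elements in one coset shows that $\cN_\phi(x,\rho)\ll\cN(x,2\rho)$.

Put $\varepsilon=T^{-1/4}$. By \eqref{kernel} and Lemma \ref{reduction} (1), the terms of \eqref{trace} with $\dist(\gamma x,x)>\varepsilon$ contribute $O(T^{2g-1/4}(\log T)^{2g})$. By Lemma \ref{reduction} (1) and (2), there is a constant $C$ such that
\[
\int_{\Omega_T}\cN_\phi(x,\varepsilon)\,dx\le\int_{\Gamma^{(g)}\backslash\h_g}\min(\cN_\phi(x,\varepsilon),C)\,dx+O(\varepsilon(\log T)^{2g}).
\]
For almost every $x$, $\cN_\phi(x,\varepsilon)$ vanishes for small $\varepsilon$. So the right side tends to zero by dominated convergence. By \eqref{kernel}, the remaining non-central terms contribute $o(T^{2g})$. With \eqref{replace} we obtain
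\begin{equation}\label{asymptotic}
\int h_T^*\hat\phi\,d\m_T=V_g\int\hat\phi\,d\mu_p\int h_T^*\,d\mu+o(T^{2g}).
\end{equation}

\emph{Step 4: restriction to the line.} On $\ell$ we have $u=1$. On $\cR_T\setminus\ell$, Lemma \ref{gap} gives $0\le u\le w_1:=\sup_{t\ge1}w(t)<1$. Compare with the case $M=1$, $l=0$, $\hat\phi=1$ of \eqref{asymptotic}, in which the integrand is non-negative. It shows that $\cR_T\setminus\ell$ contributes $O(w_1^{M-1}T^{2g})$ to each side, with a constant independent of $M$.

Let $T\to\infty$ and then $M\to\infty$. The part $r\le T^\eta$ of $\ell$ is negligible by \eqref{crude}. From \eqref{main-term} and the Riemann--Lebesgue lemma we get
\[
\lim_{T\to\infty}T^{-2g}\int_{\ell\times\cU_p}b(r/T)\cos(lr\log p)\,\hat\phi\,d\m_T
=\delta_{l,0}\,2gC_{n,g}\int_0^\infty b(x)x^{2g-1}dx\int\hat\phi\,d\mu_p .
\]
Push the restriction of $T^{-2g}\m_T$ to $\ell\times\cU_p$ forward by $(r,s_p)\mapsto(r/T,\cos(r\log p),s_p)$. On $[0,\infty)\times[-1,1]\times\cU_p$ these measures converge vaguely to the product of $2gC_{n,g}x^{2g-1}dx$, the arcsine law and $\mu_p$. Indeed, after multiplication by one strictly positive $b$ they have bounded mass, and the Stone--Weierstrass theorem applies.

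\emph{Step 5: the non-cuspidal spectrum.} The measure $\m_T$ is the sum of a cuspidal and a non-cuspidal part. By Langlands' spectral decomposition \cite{MW}, the second part is carried by subquotients of representations induced from cuspidal data on proper Levi subgroups. These data are unramified at all primes.

Such a Levi subgroup has a factor $GL_a$ with $a\ge1$, on which the central character is $|\cdot|^z$ for some $z$. The number $z$ is a signed sum of $a$ entries of $\nu$. If $s_p=\{\alpha_1^{\pm1},\dots,\alpha_g^{\pm1},1\}$, then also $p^z=\prod_{j\in J}\alpha_j^{\pm1}$ for a set $J$ of size $a$. On $\ell$ we therefore have
\[
\prod_{j\in J}\alpha_j^{\pm1}\in\{p^c,\,p^{c+ir},\,p^{c-ir}\}\qquad\text{for some }J\ne\emptyset\text{ and }c\in\Z,\ |c|\le gk .
\]
This is a closed condition on $(\cos(r\log p),s_p)$. For each $r$ it defines a $\mu_p$-null set. By Step 4, the non-cuspidal mass on $\ell$ with $r\le T$ is $o(T^{2g})$.

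The cuspidal part gives the mass $\int_{\Omega_T}|f|^2$ to each member $f$ of an orthonormal Hecke eigenbasis. For $r\le T$ this is $1+o(1)$, by Lemma \ref{reduction} (3). Both assertions now follow from Step 4.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
By Proposition \ref{inner} and \eqref{adjoint}, the lifts of an orthogonal Hecke eigenbasis of $S_g(r)$ are orthogonal. The hypothesis of Lemma \ref{nonvanishing} defines an open set containing the support of $\mu_2$. By Theorem \ref{siegel-weyl} with $p=2$, only $o(T^{2g})$ basis elements with $r\le T$ have zero lift.
\end{proof}

\section{Cuspidal representations of CAP type}\label{sec-cap}
\subsection{Arthur parameters}
Let $H$ be split $Sp_{2m}$ or $SO_{2m}$, and put $N=2m+1$ or $2m$ respectively. ``Level one'' means unramified at all primes. We use the following consequences of \cite[Theorem 1.5.2 and Section 2.4]{A2}. For their form in level one see \cite[Section 4.1]{Ta} and \cite[Chapter 8]{CL}.

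\begin{itemize}
\item[(A1)] A discrete automorphic representation of $H$ of level one has a unique parameter $\psi=\boxplus\,\pi_i[d_i]$. The summands are distinct, $\pi_i$ is a self-dual unitary cuspidal representation of $GL_{n_i}$ of level one, and $\sum n_id_i=N$. The representation $\pi_i$ is orthogonal for odd $d_i$ and symplectic for even $d_i$. The Satake parameters and the infinitesimal character are those of $\boxplus_i\boxplus_{j=1}^{d_i}\pi_i|\cdot|^{(d_i+1)/2-j}$.
\item[(A2)] Let $\Pi(\psi_\infty)$ be the archimedean packet, viewed with its multiplicities as a representation of finite length. If $\psi_\infty=\chi\oplus\psi''\oplus\chi^{-1}$ with a unitary character $\chi$, it is induced from $\chi\otimes\Pi(\psi'')$. For symplectic $H$, the level one part of the discrete spectrum with parameter $\psi$ embeds in $\Pi(\psi_\infty)$.
\item[(A3)] Let $\pi_0$ be orthogonal and cuspidal of level one on $GL_N$. Every member of its archimedean packet occurs, up to an outer automorphism, in a cuspidal representation of $H$ of level one with parameter $\pi_0$.
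\end{itemize}

We write $[d]$ for $1[d]$. We also use the bound $|\alpha|<p^{1/2}$ for Satake parameters of unitary cuspidal representations of $GL_N$ \cite{JS}.

\begin{lem}\label{parameter}
Let $\cE\subset\cS(r)$ be a Hecke eigenspace. Its Satake parameters are those of a parameter $\pi_0\boxplus\psi'$ of dimension $2k+2$ with infinitesimal character $\{\pm ir,\pm(k-1),\dots,\pm1,0,0\}$. Here $\pi_0$ is orthogonal and cuspidal and contributes $\pm ir$, and $\psi'$ lies in a finite set depending only on $n$. Moreover $\dim\cE\ll_n1$.
\end{lem}

\begin{proof}
Put $g=2k+2$ and let $0\ne F\in\cE$. By (T1), the normalized exponent of $\theta_g(F)$ along the $j$-th maximal parabolic subgroup is $k+1-g+\frac{j-1}2<0$. So $\theta_g(F)$ is square integrable \cite[I.4.11]{MW}. It is non-zero by Lemma \ref{injective}. By (T2), its parameter $\psi$, of dimension $4k+5$, has Satake parameters $s_p(F)\sqcup[2k+3]$.

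The largest absolute value among these is $p^{k+1}$. Hence some $d_i\ge2k+3$. This forces $n_i=1$, so $\pi_i=1$ and $d_i=2k+3$. Removing this summand leaves a parameter with Satake parameters $s_p(F)$ and the stated infinitesimal character.

The only non-real eigenvalues are $\pm ir$. They therefore belong to a single self-dual summand $\pi_0[d_0]$, and $d_0=1$. The other $\pi_i$ have infinitesimal characters in a finite set. By Harish-Chandra's finiteness theorem they lie in a finite set themselves.

The two eigenvalues of a two-dimensional irreducible representation of the real Weil group have the same imaginary part. So $\psi_\infty=\chi\oplus\psi''\oplus\chi^{-1}$, where $\chi$ is $|\cdot|^{ir}$ up to a sign character and $\psi''$ lies in a finite set. By Lemma \ref{injective}, (A2) and Frobenius reciprocity, $\dim\cE$ is at most the multiplicity of $\det^k$ in $\Pi(\psi'')$.
\end{proof}

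By the uniqueness of isobaric decompositions \cite{JS}, $\cE$ is of CAP type exactly when some $d_i>1$ occurs in $\psi'$. In that case two Satake parameters have ratio $p$, so every $p$-adic component is non-tempered. In the other case, the Ramanujan conjecture for the $\pi_i$ would make all components tempered.

\subsection{Proof of Theorem \ref{thm4}}
\begin{lem}\label{upper}
For a fixed $\psi'$, the number of $\pi_0$ in Lemma \ref{parameter} with $r\le T$ is $O(T^{N-1}(\log T)^{N})$, where $N=2k+2-\dim\psi'$.
\end{lem}

\begin{proof}
We have $N\ge3$, since $\Q$ has no unramified quadratic extension. As in the last proof, the archimedean parameter of $\pi_0$ is $\chi\oplus\phi''\oplus\chi^{-1}$ with $\phi''$ in a finite set. The $K$-types of the induced packet depend only on $\phi''$ and $\chi(-1)$. By (A3) it suffices to bound the size of an orthonormal family of level one cusp forms $f$ on $H$, of a fixed type $\delta$, with infinitesimal characters $(\nu_0',ir)$. Here $\nu_0'$ is fixed and $r\le T$.

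Define $h_T$ on $\C^m$ by \eqref{test} with $l=0$ and $M=1$. Take $b\ge1$ on $[0,1]$, and let $u$ be any Paley--Wiener function, invariant under permutations and signs, with $u(\nu_0')=1$. There is a constant $r_0$ such that $|h_T(\nu_0',ir)|\ge\frac12$ for $r_0\le r\le T$. Only finitely many $f$ have $r<r_0$.

Exactly $N-2$ positive roots involve a given coordinate, so (H2) gives $\|\Psi_{h_T}\|_2^2\ll T^{N-1}$. Bessel's inequality for the automorphic kernel of $\Psi_{h_T}$ now gives, for a fixed $\rho$,
\[
\sum_{f:\ r_0\le r\le T}|f(x)|^2\ll T^{N-1}\cN(x,\rho).
\]
Integrate over $\Omega_T$ and apply Lemma \ref{reduction} (1) and (3).
\end{proof}

For $g\le k-1$ the lifts have the Satake parameter $p^{k-g}\ge p$. So they are of CAP type.

Conversely, let $\cE$ be an eigenspace of CAP type. A summand with even $d_i$ has dimension at least four. So either $\psi'=[3]$ or $\dim\psi'\ge4$.

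In the first case the standard $L$-function is $L(s,\pi_0)\zeta(s-1)\zeta(s)\zeta(s+1)$. It has a pole at $s=2$ and none to the right of it. Hence $\cE\subset\cL_{k-1}(r)$ by Theorem \ref{thm2} (3).

In the second case $N\le2k-2$. By Lemmas \ref{parameter} and \ref{upper}, these eigenspaces with $r\le T$ have total dimension $O(T^{2k-3}(\log T)^{2k})$. This is the stated bound, and the asymptotic formula follows from Theorem \ref{thm3}.

Finally let $n=1$. The $\pi_i$ in $\psi'$ are algebraic of level one and motivic weight at most $6$. The only such representation of motivic weight below $11$ is the trivial one \cite[Theorem F]{CL}. The eigenvalue $1$ occurs only once in the infinitesimal character, so $\psi'$ is $[d]$ or $[d]\boxplus[1]$ with $d\in\{3,5,7\}$. The standard $L$-function then has its last pole at $(d+1)/2\in\{2,3,4\}$. By Theorem \ref{thm2} (3), $\cE$ consists of lifts of degree $3$, $2$ or $1$.\qed

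\end{document}
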